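\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title[Distinct exponents in Euler's function]{Distinct exponents in Euler's function: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $h(n)$ count the different exponents in the prime factorization of $n$. Gabdullin and Iudelevich (2026) proved that
$$
\sum_{n\leq x}h(\phi(n)) \asymp x\left(\frac{\log\log x}{\log\log\log x}\right)^{1/2}
$$
by means of Ford's Poisson approximation theorem. We give a short proof that needs no probabilistic model. Each of the two bounds comes from one second moment estimate.
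\end{abstract}

\maketitle

\section{Introduction}

If $n=p_1^{\alpha_1}\cdots p_s^{\alpha_s}$ with distinct primes $p_i$ and all $\alpha_i\geq1$, put $h(n)=\#\{\alpha_1,\ldots,\alpha_s\}$; in particular, $h(1)=0$. This function has a finite mean value (see Sanna \cite{Sanna}), but it can be large along special sequences. For example, Erd\H{o}s \cite{Erd} found that $h(n!)\asymp (n/\log n)^{1/2}$.

The values of Euler's function $\phi$ form another such sequence. The normal number of their prime factors was determined by Erd\H{o}s and Pomerance \cite{EP}, and the average number of their distinct exponents was recently estimated by Gabdullin and Iudelevich. The purpose of this note is to give a simpler proof of their main result \cite[Theorem 1.3]{GI}. (The other two theorems of \cite{GI}, on the mean of $h(n)$ and on a random model for $h(n!)$, are not considered here.)

\begin{theorem}\label{th1.1}
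For all sufficiently large $x$,
$$
\sum_{n\leq x}h(\phi(n))\asymp x\left(\frac{\log\log x}{\log\log\log x}\right)^{1/2}.
$$
\end{theorem}

In \cite{GI}, the upper bound is obtained from tail estimates in four ranges of prime powers, once the integers with too many primes in $\phi(n)$ have been removed. For the lower bound, a family of $s$ well-spaced primes is selected by a sieve for prime pairs. The prime factors of $n$ are then truncated and split into $2^s-1$ classes, and their counts are replaced by independent Poisson variables using a theorem of Ford \cite[Theorem 1]{Ford}, which rests on the Kubilius model. Finally, the truncation is undone.

None of these steps is needed below. The upper bound follows by counting pairs of prime factors of $n$. For the lower bound we take all the primes in a dyadic interval and count, directly among the integers, the pairs of them that occur in $\phi(n)$ to the same power. Thanks to the Cauchy--Schwarz inequality, it is enough to bound this count up to a constant factor. Hence no approximation to a joint distribution is required, and a one-sided estimate for two primes at a time (Lemma \ref{lem2.2}) does the job.

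From \cite{GI} we keep the choice of parameters, the approximation of exponents by the functions $\omega(n,T_q)$ defined below, and the idea of studying coincidences between two such functions after cancelling their common part. Lemma \ref{lem2.2} is essentially a summed special case of a Hardy--Ramanujan type inequality of Tudesq \cite{Tud} and Ford \cite[Theorem 2]{Ford}. We prove it in full by Wirsing's device of inserting a logarithm, as Ford does. The only outside results we use are classical estimates for primes: those of Chebyshev and Mertens, and \eqref{2.1} and \eqref{2.2} below.

\medskip

\textbf{Notation.} The letters $p,p',q,r$ are reserved for primes. For a finite set $T$ of primes,
$$
\omega(n,T)=\#\{p\in T: p\mid n\},\qquad H(T)=\sum_{p\in T}\frac1p .
$$
We write $\cS$ for the set of square-free positive integers up to $x$. All implied constants are absolute.

\section{Proof of Theorem \ref{th1.1}}

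Let $x$ be large, and set
$$
L=\log\log x,\qquad M=(L\log L)^{1/2},\qquad K=L/M=(L/\log L)^{1/2},
$$
$$
T_d=\{p\leq x: p\equiv1\ (\mathrm{mod}\ d)\},\qquad \omega_q(n)=\omega(n,T_q).
$$
We have to show that $h(\phi(n))$ has average order $K$.

Here is the motivation. The exponent of a prime $q>M$ in $\phi(n)$ is usually $\omega_q(n)$, whose mean is about $L/q$. So these primes tend to give exponents of size $O(K)$, while there are only $O(K)$ smaller primes. This explains the upper bound. For $q\asymp M$, the quantity $\omega_q(n)$ fluctuates by about $K^{1/2}$. Only $O(K^{1/2})$ primes $r$ have $L/r$ within this distance of $L/q$, and for each of them $\omega_r(n)=\omega_q(n)$ should hold with frequency $O(K^{-1/2})$. Thus $q$ should share its exponent with $O(1)$ other primes on average, which explains the lower bound.

To make this rigorous we use two standard facts. The first is the estimate of Norton \cite{Nor} and Pomerance \cite[Remark 1]{Pom} (stated in this form in \cite[Lemma 2.3]{Pol}): uniformly for $d\geq1$ and $x\geq3$,
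\begin{equation}\label{2.1}
H(T_d)=\frac{L+O(\log 2d)}{\phi(d)}.
\end{equation}
It follows by partial summation from the Brun--Titchmarsh and Siegel--Walfisz theorems, both of which are also used in \cite{GI}. The second is the Brun--Titchmarsh inequality for intervals \cite[Theorem 2]{MV}:
\begin{equation}\label{2.2}
\pi(t+y)-\pi(t)\leq\frac{2y}{\log y}\qquad(t>0,\ y\geq2).
\end{equation}

Since $M/\log M\asymp K$, Chebyshev's estimates give
\begin{equation}\label{2.3}
\pi(M)\asymp\pi(2M)-\pi(M)\asymp K,\qquad \sum_{q>M}\frac1{q^2}\ll\frac{K}{M^2}.
\end{equation}
From \eqref{2.1}, \eqref{2.3} and the convergence of $\sum_q(\log q)^2/q^2$, we get
\begin{equation}\label{2.4}
\sum_{q>M}H(T_q)^2\ll K^3,\qquad \sum_{q>M}H(T_{q^2})\ll\frac{K}{\log L}.
\end{equation}

For $n\leq x$, let $g(n)$ be the number of different values taken by $\omega_q(n)$ as $q$ runs over the primes greater than $M$. The next lemma lets us work with $g$ in both directions.

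\begin{lem}\label{lem2.1}
As $x\to\infty$,
$$
\sum_{n\leq x}g(n)-o(xK)\leq\sum_{n\leq x}h(\phi(n))\leq\sum_{n\leq x}g(n)+O(xK).
$$
\end{lem}

\begin{proof}
Let $E(n)$ be the number of primes $q>M$ such that $n$ is divisible by $q^2$ or by a prime in $T_{q^2}$. For every other $q>M$, the formula $\phi(n)=\prod_{p^\alpha\parallel n}p^{\alpha-1}(p-1)$ shows that the exponent of $q$ in $\phi(n)$ is exactly $\omega_q(n)$. The exponents of all the primes in $\phi(n)$, zero included, take $h(\phi(n))+1$ values. Therefore
$$
g(n)-E(n)\leq h(\phi(n))+1\leq g(n)+E(n)+\pi(M).
$$
It remains to sum over $n$, since \eqref{2.3} and \eqref{2.4} give $\pi(M)\ll K$ and
$$
\sum_{n\leq x}E(n)\leq x\sum_{q>M}\left(\frac1{q^2}+H(T_{q^2})\right)\ll\frac{xK}{\log L}. \qedhere
$$
\end{proof}

So it suffices to prove that $\sum_{n\leq x}g(n)\asymp xK$.

\subsection{Upper bound}
At most $K+2$ of the values counted by $g(n)$ lie in $[0,K+1]$, and any larger value $k$ satisfies $k(k-1)>K^2$. Hence
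$$
g(n)\leq K+2+\frac1{K^2}\sum_{q>M}\omega_q(n)\big(\omega_q(n)-1\big).
$$
Moreover,
$$
\sum_{n\leq x}\omega_q(n)\big(\omega_q(n)-1\big)
=\sum_{\substack{p,p'\in T_q\\ p\neq p'}}\left\lfloor\frac{x}{pp'}\right\rfloor\leq xH(T_q)^2 .
$$
The first estimate in \eqref{2.4} now yields $\sum_{n\leq x}g(n)\ll xK$.

\subsection{Lower bound}
We first bound how often an integer has equally many prime factors in two given sets.

\begin{lem}\label{lem2.2}
Let $A$ and $B$ be disjoint sets of primes not exceeding $x$. Suppose that $a=H(A)$ and $b=H(B)$ satisfy $a,b\geq1$ and $1/3\leq a/b\leq3$. Then
$$
\#\{n\in\cS:\omega(n,A)=\omega(n,B)\}\ll\frac{x}{\sqrt a}\,e^{-(\sqrt a-\sqrt b)^2}.
$$
\end{lem}

\begin{proof}
Denote the set on the left by $\cN$, and let
$$
\cM=\{m\in\cS:|\omega(m,A)-\omega(m,B)|\leq1\}.
$$
If $n\in\cN$, then $\cM$ contains $n$, and also $n/p$ for every $p\mid n$. As $n$ is square-free, we have
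$$
\log x=\log\frac xn+\log n\leq\frac xn+\sum_{p\mid n}\log p .
$$
Summing over $n\in\cN$ and applying Chebyshev's bound, we obtain
\begin{equation}\label{2.5}
|\cN|\log x\leq\sum_{m\in\cM}\bigg(\frac xm+\sum_{p\leq x/m}\log p\bigg)\ll x\sum_{m\in\cM}\frac1m .
\end{equation}
Sort the integers $m$ according to $j=\omega(m,A)$ and $k=\omega(m,B)$. This gives
\begin{equation}\label{2.6}
\sum_{m\in\cM}\frac1m\leq\prod_{\substack{p\leq x\\ p\notin A\cup B}}\left(1+\frac1p\right)
\sum_{\substack{j,k\geq0\\ |j-k|\leq1}}\frac{a^jb^k}{j!\,k!}.
\end{equation}
The product is at most $\exp\big(\sum_{p\leq x}1/p-a-b\big)\ll e^{-a-b}\log x$, by Mertens' theorem. Put $\mu=\sqrt{ab}$. For $|j-k|\leq1$ we have $a^jb^k=\mu^{j+k}(a/b)^{(j-k)/2}\ll\mu^{j+k}$, so the last sum in \eqref{2.6} is
$$
\ll\bigg(\max_{j\geq0}\frac{\mu^j}{j!}\bigg)\sum_{k\geq0}\frac{\mu^k}{k!}\ll\frac{e^{2\mu}}{\sqrt\mu},
$$
by Stirling's formula at the maximizing index $j=\lfloor\mu\rfloor$. Since $\mu\asymp a$ and $a+b-2\mu=(\sqrt a-\sqrt b)^2$, the lemma follows from \eqref{2.5} and \eqref{2.6}.
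\end{proof}

Let $\cQ$ be the set of primes in $(M,2M]$, so that $|\cQ|\asymp K$, and put
$$
W=M/\sqrt K=\sqrt K\log L .
$$
Take distinct $q,r\in\cQ$. As $T_q\cap T_r=T_{qr}$, the sets $A=T_q\setminus T_{qr}$ and $B=T_r\setminus T_{qr}$ are disjoint, and $\omega_q(n)=\omega_r(n)$ holds precisely when $\omega(n,A)=\omega(n,B)$. By \eqref{2.1} and $L/M^2\leq1$,
$$
a=H(A)=\frac Lq+O(1),\qquad b=H(B)=\frac Lr+O(1).
$$
Both $L/q$ and $L/r$ lie in $[K/2,K]$, so Lemma \ref{lem2.2} applies. The derivative of $\sqrt{L/t}$ on $[M,2M]$ has absolute value at least $2^{-5/2}/W$, whence
$$
|\sqrt a-\sqrt b|\geq\frac{|q-r|}{6W}-O(1).
$$
Using $e^{-u^2}\ll e^{-6|u|}$, we conclude that
\begin{equation}\label{2.7}
\#\{n\in\cS:\omega_q(n)=\omega_r(n)\}\ll\frac{x}{\sqrt K}\,e^{-|q-r|/W}.
\end{equation}
By \eqref{2.2}, an interval of length $W$ contains $\ll W/\log W\ll\sqrt K$ primes. Thus $\sum_{r\in\cQ}e^{-|q-r|/W}\ll\sqrt K$ for each $q\in\cQ$. Now let
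$$
R(n)=\#\{(q,r)\in\cQ^2:\omega_q(n)=\omega_r(n)\}.
$$
Summing \eqref{2.7} over $q\neq r$ and adding the pairs with $q=r$, we find that
\begin{equation}\label{2.8}
\sum_{n\in\cS}R(n)\ll x|\cQ|\ll xK .
\end{equation}

For a fixed $n$, the values of $\omega_q(n)$ split $\cQ$ into at most $g(n)$ classes, and $R(n)$ is the sum of the squares of their sizes. So $|\cQ|^2\leq g(n)R(n)$ by the Cauchy--Schwarz inequality. A second application of that inequality, with $|\cS|\gg x$ and \eqref{2.8}, gives
$$
(xK)^2\ll\big(|\cS|\,|\cQ|\big)^2\leq\bigg(\sum_{n\in\cS}\sqrt{g(n)R(n)}\bigg)^2
\leq\sum_{n\in\cS}R(n)\sum_{n\in\cS}g(n)\ll xK\sum_{n\leq x}g(n).
$$
Hence $\sum_{n\leq x}g(n)\gg xK$. Together with the upper bound and Lemma \ref{lem2.1}, this proves Theorem \ref{th1.1}. \qed

\end{document}
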